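\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\title{Global stability of a mean-field model of interacting neurons\\ beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the McKean--Vlasov equation of a large network of stochastic integrate-and-fire neurons, with drift $b$, firing rate $f$ and connection strength $J$. Cormier, Tanr\'e and Veltz proved that all solutions converge exponentially fast to equilibrium when $J$ is small. Under the same assumptions, we prove this for every $J$ outside a compact interval. We then give a condition on $(b,f)$ under which it holds for every $J$. The condition is met if $f+b'\ge0$ and, for the leaky drift $b(x)=\mu-\kappa x$, if $f(x)/x$ is non-increasing. The last property is also necessary for convergence to hold for all $\mu,\kappa,J>0$. The proofs rest on a linear, time-inhomogeneous renewal equation, which the difference between the jump rate and its stationary value solves exactly.
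\end{abstract}

\section{Introduction}

Consider $N$ neurons with non-negative membrane potentials. A neuron at potential $x$ drifts at speed $b(x)$ and fires at rate $f(x)$. Firing sends its potential back to $0$ and raises the potential of each other neuron by $J/N$, where $J>0$. As $N\to\infty$, a typical neuron is described by the McKean--Vlasov equation \cite{DGLP,FL}
\begin{equation}\label{eq:NL}
X_t=X_0+\int_0^t\big[b(X_u)+Jr_u\big]du-\int_0^t\!\!\int_{\R_+}X_{u-}\one_{\{z\le f(X_{u-})\}}\mathbf N(du,dz),\qquad r_t:=\E f(X_t).
\end{equation}
Here $\mathbf N$ is a Poisson measure of intensity $du\,dz$, independent of $X_0$. The law $\nu_t$ of $X_t$ is a weak solution of
\begin{equation}\label{eq:FP}
\partial_t\nu_t+\partial_x\big[(b+Jr_t)\nu_t\big]+f\nu_t=r_t\,\delta_0 .
\end{equation}
We ask for which $J$ all solutions converge to one invariant measure.

Cormier, Tanr\'e and Veltz \cite[Th.~9]{CTV} proved exponential convergence for small $J$, for a large class of drifts and convex rates. Some restriction on $J$ is needed. There may be several invariant measures \cite{RT,CTV,Cor}, and oscillations may arise through a Hopf bifurcation \cite{DV1,CTV2}.

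Outside the weak coupling regime, global convergence is known in two particular cases. For $b\equiv0$, Fournier and L\"ocherbach \cite{FL} proved it for regular initial densities satisfying a boundary condition, with a polynomial rate. For $b(x)=-\kappa x$ and $f(x)=\min(kx,\lambda_*)$, L\"ocherbach and Monmarch\'e \cite{LM} proved it by coupling, when $\kappa/(kJ)$ and $\lambda_*/(kJ)$ are small enough.

The other results that we know for general $J$ are local. Drogoul and Veltz \cite{DV2} obtained local exponential stability for $b\equiv0$. Cormier \cite{Cor} gave a spectral criterion for local stability, extended in \cite{CLS} to a model with plasticity. He also showed that if $f+b'\ge0$, the non-trivial invariant measure is unique and locally stable, and he pointed to the long time behavior for arbitrary $J$ as an open question.

More is known for related models. In the time-elapsed model, where the interaction does not enter the transport term, both weak and strong connectivity have been studied \cite{PPS,MQW,CY}. For inhibitory networks, contraction arguments valid at any coupling strength appear in \cite{PRS} for the time-elapsed model and in \cite{Inh} for the diffusive model with a fixed threshold.

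We prove three global results.
\begin{itemize}
\item Under the assumptions of \cite{CTV}, exponential convergence holds for every $J$ outside a compact interval. It holds for every $J$ once a large enough constant input is added to $b$ (Theorem~\ref{th:window} and Corollary~\ref{cor:CTV}).
\item Under a structural condition on $(b,f)$, exponential convergence holds for every $J$, apart from an explicit extinction regime that can occur when $b(0)=f(0)=0$ (Theorem~\ref{th:all}). In particular, the condition $f+b'\ge0$ of \cite{Cor} gives global stability, and the example of \cite{LM} is settled for all values of its parameters.
\item For leaky drifts, the structural condition is necessary and sufficient for convergence to hold for all parameters (Theorem~\ref{th:sharp}).
\end{itemize}
We do not describe the dynamics for the values of $J$ inside the exceptional interval.

Let us explain the method. Let $\nu^*$ be an invariant density with jump rate $r^*$. Subtracting the stationary equation from \eqref{eq:FP} gives, formally, for $w_t=\nu_t-\nu^*$,
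\[
\partial_tw_t+\partial_x\big[(b+Jr_t)w_t\big]+fw_t=w_t(f)\,\Lambda,\qquad\Lambda:=\delta_0-J\partial_x\nu^* .
\]
No term has been neglected. Thus $w_t$ evolves like a population of independent neurons, driven by the actual current $Jr_t$ and reset according to $\Lambda$. The distribution $\Lambda$ has mass one but is signed in general. It follows that $r_t-r^*$ solves a linear Volterra equation whose kernel has mass one. Under our structural condition this kernel is non-negative, even when $\Lambda$ is not. For small or large $J$, it is close to a non-negative kernel. In all cases a renewal theorem concludes.

The comparison with a decreasing stationary density goes back to \cite{FL}, for $b\equiv0$. When the current is frozen at its stationary value, the integrated kernel $G$ of Section~\ref{sec:criterion} is the function $H_\alpha-\Psi_\alpha$ of \cite{Cor}. The use of Volterra equations for this model comes from \cite{CTV}. Our renewal theorem is proved by Doeblin's method, as in \cite{Gab,BCG,CY}.

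Section~\ref{sec:results} states the results. Section~\ref{sec:tech} contains the basic formulas, and Section~\ref{sec:bounds} the bounds on the jump rate. The renewal theorem is proved in Section~\ref{sec:renewal} and turned into a stability criterion in Section~\ref{sec:criterion}. Sections~\ref{sec:all} and~\ref{sec:window} verify this criterion.

\section{Notations and results}\label{sec:results}

A \emph{current} is a continuous function $a:\R_+\to\R_+$. We write $\varphi^a_{t,u}(x)$ for the value at time $t\ge u$ of the solution of $\dot y=b(y)+a_t$ with $y_u=x$. For a constant current $\alpha$ we write $\varphi^\alpha_t=\varphi^\alpha_{t,0}$. Derivatives of locally Lipschitz functions are understood almost everywhere. The next two assumptions are in force throughout.

\begin{assumption}\label{as:b}
The drift $b:\R_+\to\R$ is locally Lipschitz, $b(0)\ge0$, and $b\le C_b$ for some constant $C_b$. There are $C_\varphi,L\ge0$ such that, for all currents $a,d$, all $x,y\ge0$ and all $t\ge u$,
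\[
|\varphi^a_{t,u}(x)-\varphi^d_{t,u}(y)|\le C_\varphi e^{L(t-u)}\Big(|x-y|+\int_u^t|a_s-d_s|\,ds\Big).
\]
\end{assumption}
The last inequality holds if $b$ is Lipschitz. It holds with $L=0$ if $b$ is non-increasing.

\begin{assumption}\label{as:f}
The rate $f:\R_+\to\R_+$ is locally Lipschitz, non-decreasing, and positive on $(0,\infty)$. For every $\epsilon>0$ there is $C_\epsilon$ such that $f'\le C_\epsilon+\epsilon f$.
\end{assumption}

As in \cite{CTV}, the initial law $\nu$ always satisfies $\nu(f^2)<\infty$, and a solution of \eqref{eq:NL} is required to have a locally integrable jump rate. We call the model \emph{degenerate} if $b(0)=f(0)=0$; then $\delta_0$ is invariant. An initial law is \emph{admissible} unless the model is degenerate and $\nu=\delta_0$. We set
\[
J_c:=\limsup_{x\downarrow0}\frac{\max(-b(x),0)}{f(x)} .
\]
Note that $J_c=0$ in the non-degenerate case.

For $\alpha>0$, let $\sigma_\alpha:=\inf\{x\geq 0:b(x)+\alpha=0\}\in(0,\infty]$, and let $\nu^\infty_\alpha$ be the probability measure with density
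\[
\rho_\alpha(x):=\frac{\gamma(\alpha)}{b(x)+\alpha}\exp\Big(-\int_0^x\frac{f(y)}{b(y)+\alpha}\,dy\Big)\one_{[0,\sigma_\alpha)}(x),
\]
where $\gamma(\alpha)$ is the normalizing constant.

\begin{proposition}\label{prop:wp}
Equation \eqref{eq:NL} has a path-wise unique solution. Its invariant probability measures are the $\nu^\infty_\alpha$ with $\alpha>0$ and $\alpha=J\gamma(\alpha)$, together with $\delta_0$ in the degenerate case.
\end{proposition}

This is known under closely related assumptions \cite{FL,CTV,Cor}; we include a proof in Section~\ref{sec:bounds}. Let $d_{BL}(\nu,\tilde\nu)$ be the supremum of $|\nu(\psi)-\tilde\nu(\psi)|$ over the $1$-Lipschitz functions $\psi$ with $|\psi|\le1$.

\begin{definition}
The triple $(b,f,J)$ is \emph{globally stable} if there are $a^*>0$ with $a^*=J\gamma(a^*)$ and $\lambda>0$ with the following property. For every admissible initial law $\nu$ there is $D$ such that
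\[
\forall t\ge1,\qquad|\E f(X_t)-\gamma(a^*)|+d_{BL}(\nu_t,\nu^\infty_{a^*})\le De^{-\lambda t},
\]
and in the non-degenerate case $D$ does not depend on $\nu$.
\end{definition}

In that case $\nu^\infty_{a^*}$ is the only admissible invariant measure. On $[0,1]$ the jump rate is bounded in terms of $\nu(f)$ (Lemma~\ref{lem:upper}), so global stability contains the convergence estimates of \cite[Th.~9]{CTV}.

For strong interactions we use a growth condition.

\begin{assumption}\label{as:growth}
There is $p\ge1$ such that, for every $y\ge1$, the Lipschitz constant of $f$ on $[0,y]$ is at most $pf(y)/y$. Moreover $b(x)/(xf(x))\to0$ as $x\to\infty$.
\end{assumption}

\begin{theorem}\label{th:window}
Assume that $L=0$.
\begin{enumerate}
\item If the model is non-degenerate, there is $J_*>0$ such that $(b,f,J)$ is globally stable for all $J\in(0,J_*]$.
\item Grant Assumption~\ref{as:growth} and assume that $J_c<\infty$. There is $M$ such that $(b+\mu,f,J)$ is globally stable for all $\mu\ge0$ and $J>0$ with $\mu+J\ge M$.
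\end{enumerate}
\end{theorem}

Point 1 is the result of \cite{CTV}, here without convexity or polynomial growth of $f$. The main content is point 2.

\begin{corollary}\label{cor:CTV}
Under the assumptions of \cite[Th.~9]{CTV}, there are $0<J_*\le J^*<\infty$ such that $(b,f,J)$ is globally stable for every $J>0$ outside $[J_*,J^*]$.
\end{corollary}

\begin{proof}
The assumptions of \cite{CTV} include Assumption~\ref{as:f}, the inequality $b(0)>0$, and Assumption~\ref{as:b} with $L=0$ and $x=y$. The case $x<y$ follows by adding to the current a pulse of mass $y-x$ supported in $[u,u+1/n]$ and letting $n\to\infty$.

They also require that $f$ be convex with $f(x+y)\le C_f(1+f(x)+f(y))$, and that $|b|\le C(1+f)$. On $[0,y]$ we then have $f'\le f(2y)/y\le C_f(1+2f(y))/y$, so Assumption~\ref{as:growth} holds. Apply Theorem~\ref{th:window} with $\mu=0$.
\end{proof}

The next condition removes the exceptional interval.

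\begin{assumption}\label{as:S}
There is $x_0\in[0,\infty]$ such that $f+b'\ge0$ on $(0,x_0)$ and, if $x_0<\infty$,
\[
b(x_0)\ge0\quad\text{and}\quad x\mapsto\frac{b(x_0)-b(x)}{f(x)}\ \text{ is non-negative and non-decreasing on }(x_0,\infty).
\]
\end{assumption}

\begin{theorem}\label{th:all}
Grant Assumption~\ref{as:S}. Then $J_c$ is finite, and $J_c=0$ unless the model is degenerate and $x_0=0$.
\begin{enumerate}
\item For every $J>J_c$, the triple $(b,f,J)$ is globally stable. If $x_0=\infty$, the exponential convergence also holds in total variation.
\item If $0<J\le J_c$, then $X_t\to0$ in probability, for every initial law.
\end{enumerate}
\end{theorem}

For leaky neurons this is optimal.

\begin{theorem}\label{th:sharp}
Let $\beta:\R_+\to\R_+$ be locally Lipschitz and strictly increasing, with $\beta(0)=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The function $\beta/f$ is non-decreasing on $(0,\infty)$.
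\item[(ii)] The triple $(\mu-\kappa\beta,f,J)$ is globally stable for all $\mu,\kappa,J>0$.
\item[(iii)] For all $\mu,\kappa,J>0$, equation \eqref{eq:NL} with $b=\mu-\kappa\beta$ has a unique invariant probability measure.
\end{enumerate}
\end{theorem}

\subsection*{Examples}

Let $b(x)=\mu-\kappa x$ and $f(x)=x^p$ with $\mu,\kappa>0$ and $p\ge1$, as in \cite{CTV}. Global stability holds for all $(\mu,\kappa,J)$ if and only if $p=1$. For $p>1$ it holds for $J$ outside a compact interval, and for all $J$ when $\mu$ is large enough in terms of $\kappa$ and $p$.

Let $b(x)=\mu-\kappa x$ with $\kappa>0$, and let $f$ be concave. If $\mu>0$, global stability holds for every $J$. If $\mu=f(0)=0$, it holds when $Jf'(0)>\kappa$, and the activity dies out when $Jf'(0)\le\kappa$. This covers the rate $\min(kx,\lambda_*)$ of \cite{LM} for all parameters, and the linear rate of \cite{RT}. It also covers the model with electrical synapses of \cite{FL} when $f(x)=x$, which is the case $\mu=0$, $J=1+\kappa$.

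If $b$ is non-decreasing, we may take $x_0=\infty$. In particular, for $b\equiv0$ and $f$ as in Assumption~\ref{as:f}, every admissible initial law converges exponentially fast in total variation.

\section{Technical notations and basic formulas}\label{sec:tech}

Fix a current $a$ and write $\varphi=\varphi^a$. Let $Y$ solve the linear equation obtained from \eqref{eq:NL} by replacing $Jr_u$ with $a_u$, with $Y_0\sim\nu$. Since $Y_t\le Y_0+\int_0^t(C_b+a_u)du$, this process can be built jump after jump and is path-wise unique. By Gronwall's lemma, for each $\epsilon>0$,
\begin{equation}\label{eq:shift}
1+f(x+y)\le(1+C_\epsilon/\epsilon)\,e^{\epsilon y}(1+f(x)).
\end{equation}
Hence $\sup_{s\le t}f(Y_s)$ is square integrable and $t\mapsto\E f(Y_t)$ is continuous. The same bound shows that the jump rate of any solution of \eqref{eq:NL} is continuous. Such a solution is therefore the process $Y$ for the current $a=Jr$.

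For $t\ge u$ we set
\[
H^x(t,u):=\exp\Big(-\int_u^tf(\varphi_{s,u}(x))ds\Big),\qquad P_{t,u}\psi(x):=\psi(\varphi_{t,u}(x))H^x(t,u),
\]
and $K^x(t,u):=P_{t,u}f(x)=-\partial_tH^x(t,u)$. Let $\cT$ be the set of locally Lipschitz functions $\psi$ with $|\psi|\le1+f$ and $|\psi'|\le(1+C_1)(1+f)$. It contains $f$ and the test functions that define $d_{BL}$.

\begin{lemma}\label{lem:P}
If $a\le\bar a$ and $\epsilon>0$, then for all $\psi\in\cT$,
\begin{align*}
|P_{t,u}\psi(x)|&\le Ce^{\epsilon(t-u)}(1+f(x))H^0(t,u),\\
|\partial_xP_{t,u}\psi(x)|&\le Ce^{(L+\epsilon)(t-u)}(1+f(x))^2H^0(t,u).
\end{align*}
The constant $C$ depends only on $\epsilon$ and on upper bounds for $\bar a$, $C_b$, $C_\varphi$ and the constants of Assumption~\ref{as:f}.
\end{lemma}

\begin{proof}
For $u\le s\le t$ we have $\varphi_{s,u}(x)\le x+(C_b+\bar a)(t-u)$. On this range, by \eqref{eq:shift}, the functions $\psi$, $f$ and their Lipschitz constants are bounded by $Ce^{\epsilon(t-u)/3}(1+f(x))$. The map $x\mapsto\varphi_{s,u}(x)$ is $C_\varphi e^{L(t-u)}$-Lipschitz, and $H^x\le H^0$ by monotonicity. The product rule gives the result.
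\end{proof}

Between two jumps, the process $u\mapsto P_{t,u}\psi(Y_u)$ has derivative $f(Y_u)P_{t,u}\psi(Y_u)$. At a jump it is reset to $P_{t,u}\psi(0)$. Taking expectations, we recover the renewal formula of \cite{FL,CTV}:
\begin{equation}\label{eq:renewal}
\E\psi(Y_t)=\nu(P_{t,0}\psi)+\int_0^tP_{t,u}\psi(0)\,\E f(Y_u)\,du,\qquad\psi\in\cT .
\end{equation}

For $\alpha>0$ let $H_\alpha(s):=\exp(-\int_0^sf(\varphi^\alpha_v(0))dv)$, which decays exponentially. The change of variable $x=\varphi^\alpha_s(0)$ gives
\begin{equation}\label{eq:nualpha}
\nu^\infty_\alpha(g)=\gamma(\alpha)\int_0^\infty g(\varphi^\alpha_s(0))H_\alpha(s)\,ds .
\end{equation}
Thus $1/\gamma(\alpha)=\int_0^\infty H_\alpha$, the function $\gamma$ is continuous and non-decreasing, and $\nu^\infty_\alpha(f)=\gamma(\alpha)$. By \eqref{eq:shift}, all powers of $f$ are $\nu_\alpha^\infty$-integrable. Note also that $0<b+\alpha\le C_b+\alpha$ on $[0,\sigma_\alpha)$.

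Let $h$ be locally Lipschitz with $|h|+|h'|\le C(1+f)^2$. Integrating the derivative of $s\mapsto h(\varphi^\alpha_s(0))H_\alpha(s)$, we get for $0\le y<\sigma_\alpha$
\begin{equation}\label{eq:stat}
\int_y^{\sigma_\alpha}\big[(b+\alpha)h'-fh\big]\rho_\alpha\,dx=-(b(y)+\alpha)\rho_\alpha(y)h(y).
\end{equation}
For $y=0$ the right-hand side is $-\gamma(\alpha)h(0)$.

\begin{lemma}\label{lem:compare}
For every current $a$, every $\alpha>0$ and every $\psi\in\cT$,
\begin{multline*}
\E\psi(Y_t)-\nu^\infty_\alpha(\psi)=(\nu-\nu^\infty_\alpha)(P_{t,0}\psi)\\
+\int_0^t\Big[\big(\E f(Y_u)-\gamma(\alpha)\big)P_{t,u}\psi(0)+(a_u-\alpha)\,\nu^\infty_\alpha(\partial_xP_{t,u}\psi)\Big]du .
\end{multline*}
\end{lemma}

\begin{proof}
The function $h(u,x):=P_{t,u}\psi(x)$ is locally Lipschitz on $[0,t]\times\R_+$. Differentiating along the flow shows that $\partial_uh+(b+a_u)\partial_xh-fh=0$ at each interior point where $h$ is differentiable, hence almost everywhere. Since $\nu^\infty_\alpha$ has a density, Fubini's theorem, Lemma~\ref{lem:P} and \eqref{eq:stat} give
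\[
\nu^\infty_\alpha(\psi)-\nu^\infty_\alpha(P_{t,0}\psi)=\int_0^t\nu^\infty_\alpha(\partial_uh)\,du=\int_0^t\big[\gamma(\alpha)h(u,0)-(a_u-\alpha)\nu^\infty_\alpha(\partial_xh)\big]du .
\]
Subtract this from \eqref{eq:renewal}.
\end{proof}

\section{Bounds on the jump rate and invariant measures}\label{sec:bounds}

\subsection{The upper bound: proof of Proposition~\ref{prop:wp}}

The following estimate is a variant of one in \cite{CTV}.

\begin{lemma}\label{lem:upper}
Let $r_t=\E f(Y_t)$ and assume that $a_t\le Jr_t$ for all $t$. Then $r_t\le\max(\nu(f),\bar r)$ for all $t$, and $r_t\le\bar r$ for $t\ge1$. The constant $\bar r$ depends only on upper bounds for $J$, $C_b$, $f(0)$ and the constants of Assumption~\ref{as:f}.
\end{lemma}

\begin{proof}
Between jumps, $\frac d{dt}f(Y_t)\le(C_b+a_t)(C_\epsilon+\epsilon f(Y_t))$. Let $J\le J_1$ and $\epsilon=1/(2J_1)$. Since $\E f^2(Y_u)\ge r_u^2$, we have for $s\le t$
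\[
r_t-r_s\le\int_s^t\big[(C_b+J_1r_u)(C_\epsilon+\epsilon r_u)+f(0)r_u-r_u^2\big]du\le\int_s^t\big[C-r_u^2/4\big]du .
\]
By comparison, $r_t\le\max(r_0,2\sqrt C)$ and $r_t\le2\sqrt C+4/t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Write $r^a$ and $K^x_a$ for the jump rate and the kernel associated with a current $a$. Let $a,d$ be currents bounded by $R$. On a bounded time interval, Assumption~\ref{as:b} and \eqref{eq:shift} give
\[
|K^x_a-K^x_d|(t,u)\le C(1+f(x))^2\int_u^t|a_s-d_s|\,ds .
\]
By \eqref{eq:renewal} with $\psi=f$ and Gronwall's lemma, $|r^a_t-r^d_t|\le C\int_0^t|a_s-d_s|ds$. Picard iteration then shows that the equation $a=\min(Jr^a,R)$ has a unique solution. By Lemma~\ref{lem:upper}, the truncation is inactive when $R\ge J\max(\nu(f),\bar r)$. This proves existence and uniqueness.

Take $a\equiv\alpha$ and $\nu=\nu^\infty_\alpha$ in Lemma~\ref{lem:compare}. With $\psi=f$, Gronwall's lemma gives $\E f(Y_t)\equiv\gamma(\alpha)$. With general $\psi$, we then see that $\nu^\infty_\alpha$ is invariant for the linear equation. It is therefore invariant for \eqref{eq:NL} if $\alpha=J\gamma(\alpha)$.

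Conversely, let $\nu$ be invariant for \eqref{eq:NL} and set $\alpha=J\nu(f)$. If $\alpha>0$, let $t\to\infty$ in \eqref{eq:renewal} and compare with \eqref{eq:nualpha}; this gives $\nu=\nu^\infty_\alpha$ and $\alpha=J\gamma(\alpha)$. If $\alpha=0$, then $\nu=\delta_0$ and the model is degenerate.
\end{proof}

Applying Lemma~\ref{lem:upper} to the stationary linear process shows that $\alpha\le J\gamma(\alpha)$ implies $\alpha\le J\bar r$. As $J$ is arbitrary,
\begin{equation}\label{eq:Uinfty}
\alpha/\gamma(\alpha)\to\infty\quad\text{as }\alpha\to\infty .
\end{equation}

\subsection{The lower bound}

In the non-degenerate case, comparison with the zero current gives, for every current,
\begin{equation}\label{eq:c0}
f(\varphi_{t,u}(x))\ge c_0:=f(\varphi^0_1(0))>0\qquad\text{for all }x\ge0\text{ and }t\ge u+1 .
\end{equation}

\begin{lemma}\label{lem:lower}
Assume that $J'\ge0$ and $\eta>0$ satisfy
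\[
-b\le J'f\ \text{ on }[0,\eta],\qquad z_*:=(J'+\eta/2)/J<1 .
\]
Such numbers exist whenever $J>J_c$. Set $\theta:=(1-z_*)/2$ and $r_-:=\frac\theta2f(\eta\theta/4)$.
\begin{enumerate}
\item For every admissible $\nu$ there is $t_0$ such that the solution of \eqref{eq:NL} satisfies $r_t\ge r_-$ for $t\ge t_0$. In the non-degenerate case $t_0$ does not depend on $\nu$.
\item There is $a^*>0$ with $a^*=J\gamma(a^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(x):=\max(1-x/\eta,0)^2$, so that $\chi'=-\frac2\eta\sqrt\chi$. For every $\alpha\ge0$,
\begin{equation}\label{eq:chi}
(b+\alpha)\chi'+f(1-\chi)\le\frac2\eta\big(z_*Jf-\alpha\chi\big).
\end{equation}

\emph{Point 1.} By \eqref{eq:chi}, the function $z_t:=\E\chi(X_t)$ satisfies $z_t'\le\frac{2J}\eta r_t(z_*-z_t)$. Hence
\begin{equation}\label{eq:z}
z_t-z_*\le(z_0-z_*)\exp\Big(-\frac{2J}\eta\int_0^tr_u\,du\Big).
\end{equation}
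Since $1-\chi(x)\le\min(1,2x/\eta)$, for every $\vartheta\in(0,1)$ we have
\begin{equation}\label{eq:zr}
z_t\le1-\vartheta\implies\mathbb P(X_t>\eta\vartheta/4)\ge\vartheta/2\implies r_t\ge\tfrac\vartheta2f(\eta\vartheta/4).
\end{equation}
If $\nu\ne\delta_0$, then $z_t\le\max(z_0,z_*)<1$, so $\inf_tr_t>0$ by \eqref{eq:zr}. In the non-degenerate case, \eqref{eq:c0} shows that a spike occurs in $[s,s+2]$ with probability at least $1-e^{-c_0}$. Thus $\int_s^{s+2}r_u\,du\ge1-e^{-c_0}$ for all $s$ and all $\nu$. In both cases \eqref{eq:z} gives $z_t\le z_*+\theta=1-\theta$ for large $t$, and \eqref{eq:zr} concludes.

\emph{Point 2.} Suppose that there is no such $a^*$. By \eqref{eq:Uinfty} and continuity, $J\gamma(\alpha)<\alpha$ for all $\alpha>0$. As $\alpha\to0$ we get $\nu^\infty_\alpha(f)\to0$, hence $\nu^\infty_\alpha(\chi)\to1$. But \eqref{eq:stat} and \eqref{eq:chi} give $\alpha\nu^\infty_\alpha(\chi)\le z_*J\gamma(\alpha)\le z_*\alpha$, a contradiction.
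\end{proof}

\section{A renewal theorem for non-homogeneous kernels}\label{sec:renewal}

A \emph{kernel} is a measurable, locally bounded function on $\{t\ge u\ge0\}$. We write
\[
(k*y)(t):=\int_0^tk(t,u)y(u)\,du,\qquad\|y\|_\lambda:=\int_0^\infty e^{\lambda t}|y(t)|\,dt .
\]
For locally integrable $g$, the equation $y=g+k*y$ has a unique locally integrable solution, given by the Neumann series.

\begin{definition}
Let $c,T>0$. A kernel $k_0\ge0$ is a \emph{$(c,T)$-renewal kernel} if the function $G_0(t,u):=1-\int_u^tk_0(v,u)dv$ is non-negative and, for all $u\ge0$,
\[
k_0(t,u)\ge cG_0(t,u)\ \text{ for }t\ge u+T,\qquad G_0(u+4T,u)\ge c .
\]
\end{definition}

\begin{proposition}\label{prop:renewal}
Given $c,T>0$, there are $\lambda\in(0,c/4]$, $\epsilon_0>0$ and $C$ with the following property. Let $k_0$ be a $(c,T)$-renewal kernel, and let $k_1$ be a kernel such that
\begin{equation}\label{eq:k1}
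|k_1(t,u)|\le\epsilon_0e^{-c(t-u)/2},\qquad\int_u^\infty k_1(t,u)\,dt=0\quad\text{for all }u .
\end{equation}
If $\|g\|_\lambda<\infty$ and $\int_0^\infty g=0$, then the solution of $y=g+(k_0+k_1)*y$ satisfies $\|y\|_\lambda\le C\|g\|_\lambda$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $(c,T)$.

\medskip\noindent\textbf{Step 1: delayed renewal densities.}
Let $\cD_s$ be the set of probability densities $p$, supported in $[s,\infty)$, such that $p(t)\ge c\int_t^\infty p$ for almost every $t\ge s+T$. The decay $G_0(t,u)\le e^{-c(t-u-T)}$ shows that $k_0(\cdot,u)\in\cD_u$.

For $p\in\cD_s$, let $y_p\ge0$ solve $y_p=p+k_0*y_p$. Integrating this equation gives, for $v\ge s$,
\begin{equation}\label{eq:mass}
\int_v^\infty p+\int_s^vG_0(v,u)y_p(u)\,du=1 .
\end{equation}
Since $G_0(v+4T,u)\ge c$ for $u\in[v,v+4T]$, it follows that
\begin{equation}\label{eq:count}
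\int_v^{v+4T}y_p\le1/c .
\end{equation}
Define the residual density at time $v$ by
\[
p^v(t):=\one_{\{t\ge v\}}\Big[p(t)+\int_s^vk_0(t,u)y_p(u)\,du\Big].
\]
It has mass one by \eqref{eq:mass}. The inequality defining $\cD_v$ is preserved by non-negative combinations, so $p^v\in\cD_v$. By uniqueness, $y_p=y_{p^v}$ on $[v,\infty)$.

\medskip\noindent\textbf{Step 2: Doeblin's argument.}
For $v\ge s$ we have $\int_v^{v+2T}y_p\ge\int_v^{v+2T}p^v\ge1-e^{-cT}$. Hence, for $t\ge s+3T$,
\[
y_p(t)\ge\int_{t-3T}^{t-T}k_0(t,u)y_p(u)\,du\ge c^2(1-e^{-cT})=:c_1 .
\]
Let $s':=s+4T$ and $\pi(t):=c_1\one_{\{t\ge s'\}}\int_{s+3T}^{s'}k_0(t,u)du$. This function does not depend on $p$, and its mass $m$ is at least $c_2:=c_1cT$. The difference $p^{s'}-\pi$ is still a non-negative combination of the restrictions to $[s',\infty)$ of $p$ and of the $k_0(\cdot,u)$ with $u\le s'$. So $p^{s'}=\pi+(1-m)p'$ for some $p'\in\cD_{s'}$.

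Thus, for $p,q\in\cD_s$, we have $y_p-y_q=(1-m)(y_{p'}-y_{q'})$ on $[s',\infty)$. Iterating and using \eqref{eq:count},
\[
\int_{s+4nT}^{s+4(n+1)T}|y_p-y_q|\le\frac2c(1-c_2)^n .
\]
We can therefore fix $\lambda\in(0,c/4]$ such that
\begin{equation}\label{eq:doeblin}
\|y_p-y_q\|_\lambda\le Ce^{\lambda s}\qquad\text{for all }s\ge0\text{ and }p,q\in\cD_s .
\end{equation}

\medskip\noindent\textbf{Step 3: the case $k_1=0$.}
Let $R_v:=y_p$ for $p=k_0(\cdot,v)$; this is the resolvent of $k_0$. On $[0,v)$ we have $R_v=0$, and $\int_0^ve^{\lambda t}R_0(t)dt\le Ce^{\lambda v}$ by \eqref{eq:count}. On $[v,\infty)$, the function $R_0$ equals $y_q$ for some $q\in\cD_v$. So \eqref{eq:doeblin} gives $\|R_v-R_0\|_\lambda\le Ce^{\lambda v}$.

If $\int g=0$, the solution of $y=g+k_0*y$ is
\[
Sg:=g+\int_0^\infty g(v)R_v\,dv=g+\int_0^\infty g(v)(R_v-R_0)\,dv .
\]
Hence $\|Sg\|_\lambda\le C_S\|g\|_\lambda$ for some constant $C_S$.

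\medskip\noindent\textbf{Step 4: the general case.}
If $\|y\|_\lambda<\infty$, then \eqref{eq:k1} shows that $k_1*y$ has zero integral and that $\|k_1*y\|_\lambda\le(4\epsilon_0/c)\|y\|_\lambda$. Take $\epsilon_0=c/(8C_S)$. The map $y\mapsto S(g+k_1*y)$ is then a contraction for $\|\cdot\|_\lambda$. Its fixed point solves $y=g+(k_0+k_1)*y$ and has norm at most $2C_S\|g\|_\lambda$.
\end{proof}

\section{A criterion for global stability}\label{sec:criterion}

Fix $a^*>0$ with $a^*=J\gamma(a^*)$. Write $\nu^*=\nu^\infty_{a^*}$ and $r^*=\gamma(a^*)$, and define the linear form
\[
\Lambda(h):=h(0)+J\nu^*(h').
\]
Let $X$ solve \eqref{eq:NL}. From now on $\varphi$, $H$, $K$ and $P$ are built with its own current $a=Jr$. Since $a_u-a^*=J(r_u-r^*)$, Lemma~\ref{lem:compare} becomes
\begin{equation}\label{eq:exact}
(\nu_t-\nu^*)(\psi)=(\nu-\nu^*)(P_{t,0}\psi)+\int_0^t\Lambda(P_{t,u}\psi)\,(r_u-r^*)\,du .
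\end{equation}
Set
\[
k(t,u):=\Lambda(P_{t,u}f),\qquad G(t,u):=\Lambda(P_{t,u}1).
\]
By Lemma~\ref{lem:P}, $k$ is a kernel. By Fubini's theorem, $\int_u^t\partial_xK^x(v,u)dv=-\partial_xH^x(t,u)$ for almost every $x$. In particular $G(t,u)=1-\int_u^tk(v,u)dv$.

We call the solution \emph{$(c,T,\bar r)$-regular} if
\[
r_t\le\bar r\ \text{ for all }t\ge0,\qquad f(\varphi_{t,u}(0))\ge c\ \text{ for all }u\ge0\text{ and }t\ge u+T .
\]
Then $H^0(t,u)\le e^{-c(t-u-T)}$, and Lemma~\ref{lem:P} gives, for $\psi\in\cT$,
\begin{equation}\label{eq:decay}
|P_{t,u}\psi|\le C(1+f)e^{-c(t-u)/2},\qquad|\partial_xP_{t,u}\psi|\le C(1+f)^2e^{(L-c/2)(t-u)} .
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $X$ be $(c,T,\bar r)$-regular, and assume the following.
\begin{enumerate}
\item[(a)] $|\Lambda(P_{t,u}\psi)|\le C'e^{-c(t-u)/2}$ for all $\psi\in\cT$ and $t\ge u$.
\item[(b)] $k=k_0+k_1$, where $k_0$ is a $(c,T)$-renewal kernel and $k_1$ satisfies \eqref{eq:k1}.
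\end{enumerate}
Then $|(\nu_t-\nu^*)(\psi)|\le De^{-\lambda t}$ for all $\psi\in\cT$ and $t\ge0$. Here $\lambda$ depends only on $(c,T)$, and $D$ depends on the solution only through $(c,T,\bar r,C')$.
\end{proposition}

\begin{proof}
With $\psi=f$, equation \eqref{eq:exact} says that $y:=r-r^*$ solves
\[
y=g+k*y,\qquad g(t):=(\nu-\nu^*)(P_{t,0}f).
\]
Each $K^x(\cdot,0)$ is a probability density, so $\int g=0$. By \eqref{eq:decay} and $\nu(f)\le\bar r$, we have $|g(t)|\le Ce^{-ct/2}$. Proposition~\ref{prop:renewal} gives $\|y\|_\lambda\le C$. Returning to \eqref{eq:exact} and using (a),
\[
|(\nu_t-\nu^*)(\psi)|\le Ce^{-ct/2}+C'\int_0^te^{-c(t-u)/2}|y(u)|\,du\le De^{-\lambda t}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:use}
If $L=0$, condition (a) follows from \eqref{eq:decay}.

We apply the proposition to $(X_{t_0+t})_{t\ge0}$, which also solves \eqref{eq:NL}, for a suitable $t_0\ge1$. Global stability follows if $(c,T,\bar r,C')$ do not depend on $\nu$ and, in the non-degenerate case, neither does $t_0$. The interval $[1,t_0]$ is handled by Lemma~\ref{lem:upper}.
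\end{remark}

\section{Arbitrary interactions: proof of Theorems~\ref{th:all} and~\ref{th:sharp}}\label{sec:all}

\subsection{Proof of Theorem~\ref{th:all}}

If $x_0>0$, then $-b(x)\le\int_0^xf\le xf(x)$ near $0$, so $J_c=0$. If $x_0=0$ and the model is degenerate, then $J_c=\inf_{x>0}(-b(x)/f(x))<\infty$. This proves the first assertion.

\medskip\noindent\textbf{Step 1: reductions.}
Let $J>J_c$. Lemma~\ref{lem:lower} provides $a^*$. After a time shift, Lemmas~\ref{lem:upper} and~\ref{lem:lower} allow us to assume that $r_-\le r_t\le\bar r$ for all $t$. The solution is then $(c,1,\bar r)$-regular for any $c\le f(\varphi^{Jr_-}_1(0))$, and this upper bound is positive. We will check (a) and show that $k$ itself is a $(c,1)$-renewal kernel for $c$ small enough. No constant below depends on the solution.

If $x_0<\infty$, let $\beta:=b(x_0)-b$. On $(x_0,\infty)$ this function is non-negative and non-decreasing, being the product of $f$ and $\beta/f$. Where $\beta$ vanishes, $b$ is constant and $f+b'\ge0$. After increasing $x_0$, we may thus assume that either $x_0=\infty$ or $\beta>0$ on $(x_0,\infty)$.

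Write $\rho=\rho_{a^*}$ and $\sigma=\sigma_{a^*}$. We have
\begin{equation}\label{eq:rho}
J\rho(0)=\frac{a^*}{b(0)+a^*}\le1,\qquad\rho'=-\frac{f+b'}{b+a^*}\,\rho\quad\text{on }(0,\sigma).
\end{equation}

\medskip\noindent\textbf{Step 2: the case $x_0\ge\sigma$.}
By \eqref{eq:rho}, $\rho$ is non-increasing on $\R_+$, and there is a probability measure $m$ on $\R_+$ such that $J\rho(x)=m((x,\infty))$ almost everywhere. Fubini's theorem gives $\Lambda(h)=m(h)$. In particular $m(f)=\Lambda(f)<\infty$, so (a) follows from the first bound in \eqref{eq:decay}.

Since $K^x\ge f(\varphi_{t,u}(0))H^x$, we have $k\ge f(\varphi_{t,u}(0))G\ge0$. Choose $R$ with $m([0,R])\ge1/2$. Then
\[
G(u+4,u)\ge\tfrac12\exp\big(-4f(R+4C_b+4J\bar r)\big).
\]
So $k$ is a $(c,1)$-renewal kernel for small $c$, and Proposition~\ref{prop:criterion} applies with $k_1=0$.

Moreover, \eqref{eq:exact} holds for all bounded Lipschitz $\psi$ by linearity, and here $|\Lambda(P_{t,u}\psi)|\le\|\psi\|_\infty H^0(t,u)$. This gives exponential convergence in total variation.

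\medskip\noindent\textbf{Step 3: a formula for $\Lambda$ when $x_0<\sigma$.}
By \eqref{eq:rho}, the measure $m:=(1-J\rho(0))\delta_0-J\rho'\one_{(0,x_0)}dx$ is finite and non-negative. An integration by parts on $[0,x_0]$ gives
\[
\Lambda(h)=m(h)+J\rho(x_0)h(x_0)+J\int_{x_0}^\sigma h'\rho\,dx .
\]
Let $A:=b(x_0)+a^*>0$, so that $b+a^*=A-\beta$. Using \eqref{eq:stat} with $y=x_0$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda(h)=m(h)+\frac JA\int_{x_0}^\sigma(fh+\beta h')\,\rho\,dx .
\end{equation}
Since $b(x_0)\ge0$ and $b$ is locally Lipschitz, the flow preserves $(x_0,\infty)$. It is $1$-Lipschitz there because $b$ is non-increasing. So for $x>x_0$, the second bound in \eqref{eq:decay} holds with $L=0$. As $\beta\le A$ on $(x_0,\sigma)$, condition (a) follows from \eqref{eq:Lambda}.

\medskip\noindent\textbf{Step 4: positivity of the kernel when $x_0<\sigma$.}
The function $Q:=f/\beta$ is continuous, positive and non-increasing on $(x_0,\infty)$. Let $\Phi$ be a primitive of $Q$. For $x_0<x<y$, set $x_s:=\varphi_{s,u}(x)$ and $y_s:=\varphi_{s,u}(y)$. Both solve $\dot z=b(x_0)+a_s-\beta(z)$, and $x_s<y_s$. Therefore
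\begin{align*}
\frac d{ds}\big[\Phi(y_s)-\Phi(x_s)\big]&=(b(x_0)+a_s)\big[Q(y_s)-Q(x_s)\big]-\big[f(y_s)-f(x_s)\big]\\
&\le-\big[f(y_s)-f(x_s)\big].
\end{align*}
Integrating over $[u,t]$,
\[
\Phi(y_t)-\Phi(x_t)+\log H^x(t,u)-\log H^y(t,u)\le\Phi(y)-\Phi(x).
\]
Divide by $y-x$, let $y\downarrow x$, and multiply by $\beta(x)H^x$. For almost every $x>x_0$ we get
\begin{equation}\label{eq:key}
f(x)H^x+\beta(x)\,\partial_xH^x\ \ge\ \beta(x)\,Q(\varphi_{t,u}(x))\,\partial_x\varphi_{t,u}(x)\,H^x\ \ge\ 0 .
\end{equation}
By \eqref{eq:Lambda}, this gives $G\ge0$.

Next, $K^x=f(\varphi_{t,u}(x))H^x$, and the first factor is non-decreasing in $x$. Hence
\[
f(x)K^x+\beta(x)\,\partial_xK^x\ge f(\varphi_{t,u}(0))\big[f(x)H^x+\beta(x)\,\partial_xH^x\big].
\]
Using \eqref{eq:Lambda} again, $k\ge f(\varphi_{t,u}(0))\,G\ge0$.

Finally, fix a compact interval $I\subset(x_0,\sigma)$ of positive length. For $x\in I$ and $t=u+4$, the trajectories stay in a fixed bounded set. So $H^x$, $Q(\varphi_{t,u}(x))$ and $\partial_x\varphi_{t,u}(x)$ are bounded below by a positive constant, as are $\beta$ and $\rho$ on $I$. By \eqref{eq:Lambda} and \eqref{eq:key}, $G(u+4,u)$ is bounded below by a positive constant.

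Thus $k$ is a $(c,1)$-renewal kernel for small $c$. Proposition~\ref{prop:criterion} and Remark~\ref{rem:use} complete the proof of point 1.

\medskip\noindent\textbf{Step 5: the case $0<J\le J_c$.}
Here $b\le-Jf$ on $\R_+$. Let $\psi$ be $\mathcal C^1$ and concave, equal to $x$ on $[0,2J]$ and constant for large $x$. The function $n_t:=\E\psi(X_t)$ satisfies
\begin{align*}
n_t'&\le Jr_t-J\E\big[f(X_t)\one_{\{X_t\le2J\}}\big]-\E\big[(f\psi)(X_t)\big]\\
&\le-\tfrac12\E\big[(f\psi)(X_t)\big]\le-\tfrac14\,n_tf(n_t/2).
\end{align*}
The second inequality uses $\psi\ge2J$ on $[2J,\infty)$. The third restricts the expectation to the event $\{\psi(X_t)>n_t/2\}$. Hence $n_t\to0$, which proves point 2.\qed

\subsection{Proof of Theorem~\ref{th:sharp}}

The drift $\mu-\kappa\beta$ is non-increasing, so it satisfies Assumption~\ref{as:b}. If (i) holds, it satisfies Assumption~\ref{as:S} with $x_0=0$, and $J_c=0$. Thus (i) implies (ii), which implies (iii).

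Assume that (i) fails. There are $0<x_1<x_2$ and $m\in(0,\beta(x_1))$ such that
\begin{equation}\label{eq:fail}
\frac{\beta(x_1)-m}{f(x_1)}>\frac{\beta(x_2)-m}{f(x_2)} .
\end{equation}
Take $\mu=\kappa m$ and $\alpha_i=\kappa(\beta(x_i)-m)$, so that $0<\alpha_1<\alpha_2$. Then $\varphi^{\alpha_i}_s(0)=\xi_i(\kappa s)$, where $\xi_i'=\beta(x_i)-\beta(\xi_i)$ and $\xi_i(0)=0$. The function $\xi_i$ increases to $x_i$. By dominated convergence,
\[
\frac1{\gamma(\alpha_i)}=\int_0^\infty\exp\Big(-\int_0^tf(\xi_i(\kappa s))ds\Big)dt\ \longrightarrow\ \frac1{f(x_i)}\qquad\text{as }\kappa\to\infty .
\]
Let $U(\alpha):=\alpha/\gamma(\alpha)$. By \eqref{eq:fail}, we can fix $\kappa$ such that $U(\alpha_1)>U(\alpha_2)$. The function $U$ is continuous. It tends to $0$ at $0$ because $\mu>0$, and to $\infty$ at $\infty$ by \eqref{eq:Uinfty}. For $J\in(U(\alpha_2),U(\alpha_1))$, the equation $U(\alpha)=J$ therefore has at least three solutions. They give three invariant measures with distinct jump rates, so (iii) fails.\qed

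\section{Weak and strong interactions: proof of Theorem~\ref{th:window}}\label{sec:window}

Here $L=0$, so by Remark~\ref{rem:use} we only need to check regularity and condition (b).

\subsection{Weak interactions}

Let $J\le1$. Lemma~\ref{lem:lower} provides $a^*$. By Lemma~\ref{lem:upper} and \eqref{eq:c0}, every solution shifted by $t_0=1$ is $(c_0,1,\bar r)$-regular, with constants independent of $J$. This applies to the stationary solution, so \eqref{eq:nualpha} bounds $\nu^*((1+f)^2)$ independently of $J$. Write
\[
k_0(t,u):=K^0(t,u),\qquad k_1(t,u):=J\nu^*\big(\partial_xK^x(t,u)\big).
\]
Since $H^0(u+4,u)\ge\exp(-4f(4C_b+4\bar r))$, the kernel $k_0$ is a $(c,1)$-renewal kernel for some $c\le c_0$ independent of $J$. By \eqref{eq:decay}, $|k_1(t,u)|\le CJe^{-c(t-u)/2}$, and
\[
\int_u^tk_1(v,u)\,dv=-J\nu^*\big(\partial_xH^x(t,u)\big)\longrightarrow0\qquad\text{as }t\to\infty .
\]
So (b) holds as soon as $CJ\le\epsilon_0$. This proves point 1.

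\subsection{Strong interactions or strong input}

We consider the triple $(b+\mu,f,J)$.

\medskip\noindent\textbf{Step 1: rescaling.}
Let $\ell$ be the smallest number such that $\ell\ge J$ and $\ell f(\ell)\ge\mu$. It tends to infinity as $\mu+J\to\infty$. The process $X_{t/f(\ell)}/\ell$ solves \eqref{eq:NL} for the triple $(b_\ell+\mu_\ell,f_\ell,J_\ell)$, where
\[
f_\ell(y):=\frac{f(\ell y)}{f(\ell)},\qquad b_\ell(y):=\frac{b(\ell y)}{\ell f(\ell)},\qquad\mu_\ell:=\frac\mu{\ell f(\ell)},\qquad J_\ell:=\frac J\ell .
\]
By construction, $\max(\mu_\ell,J_\ell)=1$. It suffices to prove global stability for this triple when $\ell$ is large. From now on all objects refer to the rescaled model, and no constant depends on $(\mu,J)$ or on the solution, except the time $t_0$.

By Assumption~\ref{as:growth}, $f_\ell'\le p$ on $[0,1]$ and $f'_\ell(y)\le pf_\ell(y)/y$ for $y\ge1/\ell$. As $f_\ell(1)=1$,
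\begin{equation}\label{eq:fl}
f_\ell(y)\le\max(1,y^p)\ \text{ for all }y,\qquad f_\ell(y)\ge y^p\ \text{ for }1/\ell\le y\le1 .
\end{equation}
In particular $f_\ell$ satisfies Assumption~\ref{as:f} with constants depending only on $p$. For large $\ell$, the drift $b_\ell+\mu_\ell$ is at most $2$, and it satisfies Assumption~\ref{as:b} with $L=0$ and the same $C_\varphi$.

For every $\vartheta>0$ there is a constant $B_\vartheta$ with $|b(x)|\le B_\vartheta+\vartheta xf(x)$. Hence
\begin{equation}\label{eq:bl}
|b_\ell(y)|\le\omega(\ell)(1+y)^{p+1},\qquad\text{where }\omega(\ell)\to0\text{ as }\ell\to\infty .
\end{equation}
Since $J_c<\infty$, we also have $-b(x)\le(C+x)f(x)$ for all $x$. So, for large $\ell$,
\begin{equation}\label{eq:bl2}
-b_\ell\le f_\ell/2\quad\text{on }[0,1/4].
\end{equation}

\medskip\noindent\textbf{Step 2: uniform regularity.}
Lemma~\ref{lem:upper} gives $r_t\le\bar r$ for $t\ge1$. We claim that the total input $A_t:=\mu_\ell+J_\ell r_t$ is at least some constant $A_->0$ for $t\ge t_0$.

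This is clear if $\mu_\ell=1$. Otherwise $J_\ell=1$, and by \eqref{eq:bl2} we may apply Lemma~\ref{lem:lower} with $J'=1/2$ and $\eta=1/4$. The resulting $r_-$ is bounded below thanks to \eqref{eq:fl}. In both cases Lemma~\ref{lem:lower} provides $a^*$, and $t_0$ does not depend on $\nu$ if the model is non-degenerate.

By \eqref{eq:bl}, $|b_\ell|\le A_-/2$ on $[0,1]$ for large $\ell$. Let $T:=2/A_-$. For $u\ge t_0$ and $t\ge u+T$ we get $\varphi_{t,u}(0)\ge1$, hence $f_\ell(\varphi_{t,u}(0))\ge1$. After a time shift, every admissible solution is thus $(1,T,\bar r)$-regular.

This applies in particular to the stationary solution. So $A^*:=\mu_\ell+a^*\ge A_-$, and by \eqref{eq:nualpha} each moment of $\nu^*$ is bounded by a constant.

\medskip\noindent\textbf{Step 3: decomposition of the kernel.}
Equation \eqref{eq:stat} with $y=0$ reads $\nu^*\big((b_\ell+A^*)h'-f_\ell h\big)=-r^*h(0)$. Multiplying by $J_\ell/A^*$, we find
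\[
\Lambda(h)=\pi(h)-\frac{J_\ell}{A^*}\,\nu^*(b_\ell h'),\qquad\pi:=\frac{\mu_\ell\,\delta_0+J_\ell f_\ell\,\nu^*}{A^*} .
\]
The measure $\pi$ is a probability measure, because $\mu_\ell+J_\ell r^*=A^*$. Accordingly, we set
\[
k_0(t,u):=\int K^x(t,u)\,\pi(dx),\qquad k_1(t,u):=-\frac{J_\ell}{A^*}\,\nu^*\big(b_\ell\,\partial_xK^x(t,u)\big).
\]

We have $k_0\ge0$, and $k_0(t,u)\ge G_0(t,u)=\int H^x(t,u)\pi(dx)$ for $t\ge u+T$. The mean of $\pi$ is bounded by a constant, so $\pi([0,R])\ge1/2$ for some constant $R$. Therefore
\[
G_0(u+4T,u)\ge\tfrac12\exp\big(-4Tf_\ell(R+4T(2+\bar r))\big).
\]
By \eqref{eq:fl}, $k_0$ is a $(c,T)$-renewal kernel for some constant $c\le1$.

By \eqref{eq:decay}, \eqref{eq:fl}, \eqref{eq:bl} and the moment bounds on $\nu^*$,
\[
|k_1(t,u)|\le C\,\omega(\ell)\,e^{-c(t-u)/2}.
\]
Moreover, $\int_u^tk_1(v,u)dv=\frac{J_\ell}{A^*}\nu^*(b_\ell\,\partial_xH^x(t,u))$, which tends to $0$ as $t\to\infty$.

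The threshold $\epsilon_0$ of Proposition~\ref{prop:renewal} depends only on $(c,T)$. So (b) holds for all large $\ell$, and Proposition~\ref{prop:criterion} gives global stability. This completes the proof of Theorem~\ref{th:window}.\qed

\begin{thebibliography}{99}
\small

\bibitem{BCG} V.~Bansaye, B.~Cloez and P.~Gabriel. Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions. \emph{Acta Appl. Math.} 166, 2020. arXiv:1710.05584.

\bibitem{CY} J.~A. Ca\~nizo and H.~Yolda\c{s}. Asymptotic behaviour of neuron population models structured by elapsed-time. \emph{Nonlinearity} 32, 2019. arXiv:1803.07062.

\bibitem{Cor} Q.~Cormier. A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions. \emph{Math. Neurosci. Appl.} 4, article 1, 2024. arXiv:2002.08649.

\bibitem{CLS} Q.~Cormier, E.~L\"ocherbach and V.~Schmutz. On large networks of integrate-and-fire neurons with short-term synaptic plasticity. arXiv:2607.16017, 2026.

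\bibitem{CTV} Q.~Cormier, E.~Tanr\'e and R.~Veltz. Long time behavior of a mean-field model of interacting neurons. \emph{Stochastic Process. Appl.} 130, 2020. arXiv:1810.08562.

\bibitem{CTV2} Q.~Cormier, E.~Tanr\'e and R.~Veltz. Hopf bifurcation in a mean-field model of spiking neurons. \emph{Electron. J. Probab.} 26, 2021. arXiv:2008.11116.

\bibitem{DGLP} A.~De Masi, A.~Galves, E.~L\"ocherbach and E.~Presutti. Hydrodynamic limit for interacting neurons. \emph{J. Stat. Phys.} 158, 2015.

\bibitem{DV1} A.~Drogoul and R.~Veltz. Hopf bifurcation in a nonlocal nonlinear transport equation stemming from stochastic neural dynamics. \emph{Chaos} 27, 2017.

\bibitem{DV2} A.~Drogoul and R.~Veltz. Exponential stability of the stationary distribution of a mean field of spiking neural network. \emph{J. Differential Equations} 270, 2021.

\bibitem{FL} N.~Fournier and E.~L\"ocherbach. On a toy model of interacting neurons. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016. arXiv:1410.3263.

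\bibitem{Gab} P.~Gabriel. Measure solutions to the conservative renewal equation. \emph{ESAIM Proc. Surveys} 62, 2018. arXiv:1704.00582.

\bibitem{Inh} \emph{Global contraction and relaxation in inhibitory noisy integrate-and-fire networks}. Preprint, arXiv:2612.15302, 2026.

\bibitem{LM} E.~L\"ocherbach and P.~Monmarch\'e. Metastability for systems of interacting neurons. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022. arXiv:2004.13353.

\bibitem{MQW} S.~Mischler, C.~Qui\~ninao and Q.~Weng. Weak and strong connectivity regimes for a general time elapsed neuron network model. \emph{J. Stat. Phys.} 173, 2018. arXiv:1802.02893.

\bibitem{PPS} K.~Pakdaman, B.~Perthame and D.~Salort. Dynamics of a structured neuron population. \emph{Nonlinearity} 23, 2010.

\bibitem{PRS} B.~Perthame, C.~Rieutord and D.~Salort. Strongly nonlinear age-structured equation, time-elapsed model and large delays. \emph{J. Math. Biol.}, 2025.

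\bibitem{RT} P.~Robert and J.~Touboul. On the dynamics of random neuronal networks. \emph{J. Stat. Phys.} 165, 2016. arXiv:1410.4072.

\end{thebibliography}

\end{document}
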